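\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\title[Counting parameters for genus one curves]{Genus One Curves on Quartic and Quintic del Pezzo Threefolds by Counting Parameters}
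\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Feng and Okamura on the components of the spaces of genus one curves on del Pezzo threefolds of degree $4$ and $5$. The curves are parametrized using rank two vector bundles, and irreducibility follows from a dimension count. For the morphism space the proof applies to every elliptic curve and every degree at least $5$; the earlier result required a general elliptic curve and degree at least $6$.
\end{abstract}
\maketitle

\section{Introduction}

Curves of fixed genus and large degree on a Fano variety are expected to fall into very few irreducible families. Feng and Okamura \cite{FO26} confirmed this for genus one curves on del Pezzo threefolds of degree $4$ and $5$. The purpose of this paper is to prove their classification by a count of parameters.

The ground field is $\BC$. Throughout, $X$ is a smooth Fano threefold with
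\[
\Pic X=\BZ H,\qquad -K_X=2H,\qquad H^3\in\{4,5\},
\]
and degrees of curves are measured by $H$. For an elliptic curve $E$, let $\Mor(E,X,e)$ be the scheme of morphisms $f\colon E\to X$ of degree $e$. Such a morphism is \textit{free} if $H^1(f^*T_X)=0$ and $f^*T_X$ is generated by global sections at a general point.

\begin{theorem}\label{thm:Mor}
For every elliptic curve $E$ and every $e\geqslant5$, the scheme $\Mor(E,X,e)$ has exactly two irreducible components. One has dimension $2e$, and its general member is free and birational onto its image. The other has dimension $2e+2$ and consists of the covers of lines.
\end{theorem}

This is \cite[Theorem 1.1]{FO26} when $E$ is general and $e\geqslant 6$. Letting $E$ vary, we also recover \cite[Theorem 1.2]{FO26}. Write $\widetilde M_{1,0}(X,e)$ for the union of those components of the Kontsevich space $\overline M_{1,0}(X,e)$ whose general member has irreducible domain.

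\begin{theorem}\label{thm:Kon}
The irreducible components of $\widetilde M_{1,0}(X,e)$ are
\begin{itemize}
\item $R_e$ and $N_e$, if $e\geqslant5$;
\item $R_4$, $N_4$ and $Q_4$, if $e=4$ and $H^3=4$;
\item $N_4$ and $Q_4$, if $e=4$ and $H^3=5$.
\end{itemize}
Here $R_e$ has dimension $2e$, and its general member is a free map from a smooth curve, birational onto its image. The component $N_e$ has dimension $2e+2$ and consists of covers of lines. The component $Q_4$ has dimension $8$, and its general member is a double cover of a conic.
\end{theorem}

Let $\Mor^\circ(E,X,e)\subset\Mor(E,X,e)$ be the open set of maps whose image is not a line. Its components have dimension at least $2e$ by deformation theory, so the main step is the following upper bound.

\begin{theorem}\label{thm:key}
For every $E$ and every $e\geqslant5$, the scheme $\Mor^\circ(E,X,e)$ has dimension at most $2e$, and it has at most one irreducible component of that dimension.
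\end{theorem}

When $H^3=5$, a $\BP^1$-bundle over $X$ is the blow-up of $\BP^4$ along a Veronese surface. We lift a curve to this bundle with the smallest possible degree in $\BP^4$. The lift meets the surface in so few points that the incidence conditions can be solved by linear algebra. When $H^3=4$, a map $E\to X$ is given by a rank two bundle on $C\times E$, where $C$ has genus two. We count these bundles according to their restrictions to the elliptic fibres.

\subsection{Geometric Manin's Conjecture}
This conjecture, proposed by Lehmann and Tanimoto \cite{LT19}, predicts the number of components of a morphism space in large degree once certain exceptional components are discarded. For our threefolds the covers of lines are exceptional, and exactly one component should remain. See \cite[Section 1.1]{FO26} for the precise statement and its relation to the classification. The conjecture is only motivation here, and none of its machinery enters the proofs.

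\subsection{Previous works}
The proof in \cite{FO26} adapts Feng's treatment of cubic threefolds. It classifies exceptional components with the $a$-invariant, excludes non-free components with a Grauert--M\"ulich theorem, shows that normal bundles are balanced, and then inducts on the degree by a genus one Movable Bend-and-Break. Theorem \ref{thm:key} replaces these four steps. The easy arguments about covers of lines, quartic linear sections and attaching rational tails have counterparts in \cite{FO26}, and we include their proofs.

Our tools are classical. Castravet \cite{Cas04} classified rational curves on moduli spaces of rank two bundles by working on $C\times\BP^1$. Sun \cite{Sun11} bounded the degrees of elliptic curves on these spaces from below by working on $C\times E$; he uses elementary modifications and the same three cases as our Section \ref{sec:quartic}. The description of rank two bundles on elliptic surfaces by modifications and double covers is due to Friedman \cite{Fri95}; see also \cite{FMW99,Bri98}. We borrow these constructions and carry out the counts directly. On the quintic side, sorting maps by the pull-back of a tautological bundle goes back to Brugui\`eres \cite{Bru87}, and describing curves on a blow-up by their incidence with the centre is standard (see for instance \cite{KLO07}). The genus zero classification of \cite{LT19} is needed only for Theorem \ref{thm:Kon}, to handle nodal domains and conics.

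\smallskip
\noindent\textbf{Leitfaden.}
Section \ref{sec:prelim} recalls the two models of $X$ and constructs free curves. Section \ref{sec:lines} treats covers of lines. Theorem \ref{thm:key} is proved in Section \ref{sec:quintic} for $H^3=5$ and in Section \ref{sec:quartic} for $H^3=4$. Section \ref{sec:low} deals with degree four, and Section \ref{sec:free} deduces the main theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Del Pezzo threefolds}
The system $|H|$ embeds $X$ as an intersection of two quadrics in $\BP^5$ if $H^3=4$, and as a codimension three linear section of $\Gr(2,5)$ if $H^3=5$. The latter threefold is unique up to isomorphism \cite{IP99}. In both cases $X$ is cut out by quadrics, while every surface in $X$ has degree at least $4$. Hence
\begin{equation}\label{eq:3plane}
\dim(X\cap\Pi)\leqslant1\quad\text{for every $3$-plane }\Pi.
\end{equation}
The lines on $X$ are parametrized by an irreducible surface \cite[Theorem 1.1.1]{KPS18}. Applying \eqref{eq:3plane} to embedded tangent spaces shows that only finitely many lines pass through any point. In particular the lines cover $X$.

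Let $V$ be the five-dimensional space of symmetric $3\times3$ matrices modulo scalar matrices. The map $[u]\mapsto[uu^{T}]$ embeds $\BP^2$ in $\BP(V)=\BP^4$. Its image $S$ is the projected Veronese surface.

\begin{theorem}[see {\cite[Theorem 1.1 (D3), Lemma 2.3, Example 3.1]{MOS14}}]\label{thm:model5}
If $H^3=5$, then $X$ is the linear section of $\Gr(2,V)$ parametrizing the trisecant lines of $S$. Let $\CU\subset V\otimes\CO_X$ be the tautological subbundle, and let $Y\to X$ be the bundle of lines in $\CU$. Then the natural map $\beta\colon Y\to\BP(V)$ is the blow-up of $S$.
\end{theorem}

For a rank two bundle $F$ on a smooth projective surface, put
\[
e(F)=\tfrac12\bigl(4c_2(F)-c_1(F)^2\bigr).
\]

\begin{theorem}[\cite{New68,NR69}; {\cite[Lemma 2.1]{Sun11}}]\label{thm:model4}
If $H^3=4$, then there are a smooth genus two curve $C$ and a line bundle $\xi$ of degree $1$ on $C$ such that $X$ is the fine moduli space of stable rank two bundles with determinant $\xi$. If a map from a smooth projective curve $\Gamma$ to $X$ is given by a bundle $F$ on $C\times\Gamma$, then its degree is $e(F)$.
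\end{theorem}

\subsection{Vector bundles on elliptic curves}\label{subsec:Atiyah}
Let $o$ be the origin of $E$. We use two facts from \cite{Ati57}.
\begin{itemize}
\item A semistable rank two bundle of even degree on $E$ is an extension of two line bundles of equal degree.
\item There is a unique semistable rank two bundle $W$ with determinant $\CO_E(o)$.
\end{itemize}
The bundle $W$ is stable. By stability and Riemann--Roch, each $P\in\Pic^0E$ is isomorphic to exactly one subbundle of $W$. Every semistable rank two bundle of odd degree is a twist of $W$.

\subsection{Deformation of curves}
Let $\Gamma$ be a smooth projective curve of genus $g$. Every component of $\Mor(\Gamma,X,e)$ has dimension at least $2e+3(1-g)$, and the scheme is smooth of this dimension wherever $H^1(f^*T_X)=0$ \cite[II.1.7]{Kol96}. Likewise, every component of $\overline M_{1,0}(X,e)$ has dimension at least $2e$.

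\begin{lemma}\label{lem:free}
There is a very free rational curve on $X$ of every degree $b\geqslant2$. For every $E$ and $e\geqslant4$, there is an $f\in\Mor(E,X,e)$ with $H^1(f^*T_X(-o))=0$.
\end{lemma}

\begin{proof}
Two general points of $X$ lie on a conic. If $H^3=4$, the line joining them lies on a quadric of the pencil, hence on a plane in that quadric, and this plane cuts $X$ in a conic. If $H^3=5$, the two points lie on some $\Gr(2,4)\subset\Gr(2,5)$, which cuts $X$ in a conic. The conic is smooth, since chains of two lines starting at a given point sweep out at most a surface. So there is a very free conic through a general point \cite[II.3.10--3.11]{Kol96}.

Let $\Gamma\to X$ be either this conic, with $\Delta\subset\Gamma$ a divisor consisting of two points, or a double cover of it by $\Gamma=E$, with $\Delta=o$. In both cases $H^1(T_X|_\Gamma(-\Delta))=0$. Blow up any number of general points $(q_i,0)$ of $\Gamma\times\{0\}$ in $\Gamma\times\BA^1$. Define a map $f_0$ on the central fibre by sending the $i$-th exceptional curve isomorphically to a line through the image of $q_i$. These lines $\ell$ are free, so $H^1(T_X|_\ell(-1))=0$. Therefore $H^1(f_0^*T_X(-\Delta))=0$, and also $H^1(f_0^*T_X)=0$. By \cite[II.1.7]{Kol96}, $f_0$ deforms to the nearby fibres, which are copies of $\Gamma$. The vanishing persists by semicontinuity.
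\end{proof}

\begin{corollary}\label{cor:rational}
For $b\geqslant2$, the degree $b$ maps $\BP^1\to X$ that are birational onto their images form, up to reparametrization, an irreducible family of dimension $2b$. Its general member is an embedding.
\end{corollary}

\begin{proof}
By \cite[Theorem 7.9]{LT19}, $\overline M_{0,0}(X,b)$ has two components, one of which consists of covers of lines. A cover of a line is not very free, because the normal bundle of a line has degree $0$. So the other component contains a very free curve. It therefore has dimension $2b$, and its general member is an embedding by \cite[II.3.14]{Kol96}.
\end{proof}

\subsection{Counting parameters}
We say that a collection of objects \textit{depends on at most $n$ parameters} if they all occur in countably many algebraic families with bases of dimension at most $n$.

\begin{definition}
A subset of a scheme of finite type is \textit{$n$-small} if it is contained in the union of one irreducible closed set of dimension at most $n$ and countably many closed sets of dimension less than $n$.
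\end{definition}

Since $\BC$ is uncountable, Theorem \ref{thm:key} says precisely that $\Mor^\circ(E,X,e)$ is $2e$-small.

\begin{lemma}\label{lem:small}
Let $T\to B$ be a morphism of schemes of finite type.
\begin{enumerate}[\upshape(i)]
\item Suppose $B$ is irreducible of dimension $b$, all fibres have dimension at most $n$, and the general fibre is $n$-small. Then $T$ is $(b+n)$-small.
\item If $T$ is $(n+1)$-small and all nonempty fibres have positive dimension, then the image of $T$ is $n$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
A constructible set fails to be $n$-small exactly when it contains two disjoint constructible subsets of dimension $n$. For (i), two such subsets of dimension $b+n$ would both dominate $B$, and we intersect them with a general fibre. For (ii), take preimages.
\end{proof}

\section{Covers of lines}\label{sec:lines}

\begin{prop}\label{prop:lines}
Let $e\geqslant2$.
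\begin{enumerate}[\upshape(i)]
\item The scheme $\Mor(E,\BP^1,e)$ and the locus of maps with irreducible domain in $\overline M_{1,0}(\BP^1,e)$ are irreducible of dimension $2e$.
\item Both in $\Mor(E,X,e)$ and in the open locus of $\overline M_{1,0}(X,e)$ where the domain is irreducible, the covers of lines form an irreducible closed set of dimension $2e+2$.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $\Mor(E,\BP^1,e)$ is a nonempty open subset of a $\BP^{2e-1}$-bundle over $\Pic^eE$. Letting $E$ vary in the Legendre family preserves irreducibility and adds one dimension. Dividing by the automorphisms of the curve $E$ removes one. A map $f$ from an irreducible nodal curve of arithmetic genus one has $H^1(f^*T_{\BP^1})=0$, so it is a limit of maps from smooth curves. This proves (i). For (ii), let the target line vary in the irreducible surface of lines.
\end{proof}

\section{Curves on the quintic threefold}\label{sec:quintic}

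In this section $H^3=5$.

\subsection{The set-up}
We use the notation of Theorem \ref{thm:model5}. Let $h$ be the pull-back to $Y$ of the hyperplane class of $\BP(V)$, and let $D$ be the exceptional divisor. The two descriptions of $Y$ give $-2h-H=K_Y=-5h+D$, so
\[
D=3h-H.
\]
A lift $g\colon E\to Y$ of $f\colon E\to X$ is the same as a line subbundle $A^{-1}\subset f^*\CU$, and then $A=g^*\CO(h)$. Call the lift \textit{minimal} if $a=\deg A$ is as small as possible.

\begin{lemma}\label{lem:lift}
A minimal lift of $f\in\Mor^\circ(E,X,e)$ satisfies $2\leqslant a\leqslant(e+1)/2$. If $a=(e+1)/2$, then $f$ has a one-parameter family of minimal lifts.
\end{lemma}

\begin{proof}
The bundle $f^*\CU$ has degree $-e$. By Section \ref{subsec:Atiyah}, either it has a line subbundle of degree at least $-e/2$, or it is a twist of $W$ and has a one-parameter family of line subbundles of degree $-(e+1)/2$. If $a=0$, then $g(E)$ is a fibre of $D\to S$. Such a fibre has $H$-degree $1$, so $f$ covers a line. Finally $a\neq1$, since $A$ is globally generated.
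\end{proof}

We will need one piece of linear algebra.

\begin{lemma}\label{lem:Gram}
Let $\Lambda$ be a $k$-dimensional vector space with a symmetric bilinear form of rank at least $3$. Let $U\subset\Lambda^3$ be the set of triples whose Gram matrix is scalar. Then $\dim U\leqslant3k-5$. If the form is nondegenerate and $k\geqslant4$, then the linearly independent triples in $U$ form a $(3k-5)$-small set.
\end{lemma}

\begin{proof}
Dividing by the radical, we may assume that the form is nondegenerate. The triples with nonzero Gram matrix are the multiples of orthonormal triples. They form a set of dimension $1+(k-1)+(k-2)+(k-3)=3k-5$. For $k\geqslant 4$ this set is one orbit of the connected group $\BC^*\times\mathrm{SO}(\Lambda)$.

Every other nonzero triple spans an isotropic subspace, of dimension $j\leqslant k/2$ say. These triples form a set of dimension $3j+j(k-j)-\binom{j+1}{2}$. For $j=1,2,3$ this equals $k+1$, $2k-1$, $3k-6$ respectively. The first two are at most $3k-5$, because $k\geqslant\max(3,2j)$. The third, which is the linearly independent case, is strictly smaller.
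\end{proof}

For the rest of the section fix $e\geqslant5$ and $a$ with $2\leqslant a\leqslant(e+1)/2$. We count the maps $g\colon E\to Y$ of $H$-degree $e$ and $h$-degree $a$.

\subsection{Curves in the exceptional divisor}\label{subsec:inD}
The divisor $D$ is a $\BP^1$-bundle over $S\cong\BP^2$, and $K_D=h-2H$ by adjunction. If $g(E)\subset D$, then $g^*T_{D/S}$ has degree $2e-5a/2>0$. By the Euler sequence, the pull-back of $T_S$ is a quotient of a sum of line bundles of degree $a/2>0$. Hence $H^1(g^*T_D)=0$, and these maps $g$ form a family of dimension $-K_D\cdot g_*E=2e-a<2e$.

\subsection{Curves not in the exceptional divisor}
Let $G_a$ be the space of the remaining maps $g$. Each is determined by $\gamma=\beta\circ g$. The scheme $Z=\gamma^{-1}(S)=g^*D$ is a divisor on $E$ of degree
\[
k=3a-e\leqslant a+1.
\]
Let $G_{A,Z}$ be the fibre of $G_a\to\Pic^aE\times\Sym^kE$ over $(A,Z)$.

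Put $\Lambda=H^0(\CO_Z)$ and trivialize $A|_Z$. The map $\gamma$ is given by some $s\in H^0(A)\otimes V$. Since $\gamma|_Z$ factors through $S$ and every unit of $\Lambda$ is a square, there is a $u\in\Lambda^3$ such that
\begin{equation}\label{eq:su}
s|_Z=uu^T\quad\text{in }\Lambda\otimes V.
\end{equation}
Let $T$ be the set of all solutions $(u,s)$ of \eqref{eq:su}. Let $T^\circ\subset T$ be the open subset on which $s$ vanishes nowhere and the preimage of $S$ is exactly $Z$. Then $T^\circ\to G_{A,Z}$ is surjective. Its fibres have positive dimension, because of the scaling $(u,s)\mapsto(tu,t^2s)$. We now count, using Lemma \ref{lem:small}.

\smallskip
\noindent\textbf{Case (a): $H^1(A(-Z))=0$.} Then $k\leqslant a$, that is, $2a\leqslant e$. The restriction $H^0(A)\to\Lambda$ is onto, so $u$ is arbitrary and $T$ is an affine space of dimension $3k+5(a-k)$. The pairs $(A,Z)$ form an irreducible variety of dimension $k+1$. Since
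\[
(k+1)+3k+5(a-k)-1=e+2a,
\]
this part of $G_a$ is $(e+2a)$-small.

\smallskip
Suppose now that $H^1(A(-Z))\neq0$. Then either $k=a$ and $Z\in|A|$, or $k=a+1$. In both cases $h^1(A(-Z))=1$, and $a\geqslant e/2$ gives $a\geqslant3$. The image of $H^0(A)\to\Lambda$ is the kernel of a nonzero linear form $\lambda$. Give $\Lambda$ the bilinear form $\lambda(xy)$. For a given $u$, equation \eqref{eq:su} is solvable exactly when the Gram matrix $(\lambda(u_iu_j))$ vanishes in $V$, that is, when it is scalar. Thus $T$ is an affine bundle of rank $5h^0(A(-Z))$ over the set $U$ of Lemma \ref{lem:Gram}.

The radical of the form is an ideal of $\Lambda$, which defines a subdivisor $Z'\subset Z$. As $\lambda$ descends to $H^0(\CO_{Z'})$ and kills $H^0(A)$, we have $H^1(A(-Z'))\neq0$. So the rank of the form, which is $\deg Z'$, is at least $a\geqslant3$, and it equals $a$ only if $Z'\in|A|$. In particular $\dim U\leqslant3k-5$.

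\smallskip
\noindent\textbf{Case (b): $k=a$ and $Z\in|A|$.} Here $e=2a$, and $Z$ determines $A$. This part of $G_a$ has dimension at most $a+(3a-5)+5-1=2e-1$.

\smallskip
\noindent\textbf{Case (c): $k=a+1$.} Here $e=2a-1$ and $T=U$. For general $(A,Z)$ no subdivisor of $Z$ lies in $|A|$, so the form is nondegenerate.

On $T^\circ$ the entries of $u$ are linearly independent. Indeed, otherwise $\gamma|_Z$ factors through a conic $S'\subset S$. Since $k>a$, every hyperplane containing $S'$ contains $\gamma(E)$, so $\gamma(E)$ lies in the plane of $S'$. Then $\gamma^{-1}(S')\subset Z$ has degree $2a>k$, which is impossible.

By Lemma \ref{lem:Gram}, every $G_{A,Z}$ has dimension at most $3k-6$, and the general one is $(3k-6)$-small. Since $(k+1)+(3k-6)=2e+1$, the space $G_a$ is $(2e+1)$-small.

\begin{proof}[Proof of Theorem \ref{thm:key} for $H^3=5$]
Sort the maps $f$ by their minimal lifts. Section \ref{subsec:inD}, Case (b), and Case (a) with $2a<e$ contribute sets of dimension less than $2e$. For even $e$, only Case (a) with $2a=e$ remains, and it gives a $2e$-small set. For odd $e$, only Case (c) remains. The maps $f$ with $a=(e+1)/2$ and no minimal lift inside $D$ have positive-dimensional fibres in $G_a$, by Lemma \ref{lem:lift}. They form a $2e$-small set by Lemma \ref{lem:small}(ii).
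\end{proof}

\section{Curves on quartic threefolds}\label{sec:quartic}

In this section $H^3=4$ and $e\geqslant5$.

\subsection{The set-up}
Let $C$ and $\xi$ be as in Theorem \ref{thm:model4}. Write $p$ for projection to $C$, and put $E_c=\{c\}\times E$ and $C_y=C\times\{y\}$. The \textit{fibres} of a bundle on $C\times E$ are its restrictions to the curves $E_c$.

A map $f\in\Mor^\circ(E,X,e)$ is given by a rank two bundle $F$ on $C\times E$ which is stable on every $C_y$. In particular $F$ is simple. By the seesaw principle $\det F=\xi\boxtimes L$ for some $L\in\Pic E$, and $e=2c_2(F)-\deg L$. After twisting by a line bundle from $E$, we may assume that
\[
L=\CO_E\ \text{ if $e$ is even},\qquad L=\CO_E(o)\ \text{ if $e$ is odd}.
\]
The letter $F$ will always denote such a bundle. It determines $f$.

\subsection{Unstable general fibre}

\begin{prop}\label{prop:unstable}
The bundles $F$ whose general fibre is unstable depend on fewer than $2e$ parameters.
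\end{prop}

\begin{proof}
Extend the destabilizing subbundle of the generic fibre to a saturated subsheaf. This gives an exact sequence
\[
0\to A\to F\to B\otimes I_Z\to0,
\]
where $A,B$ are line bundles and $Z$ has finite length $z$. Put $D=A-B$, $n=D\cdot E_c>0$ and $m=-D\cdot C_y=1-2A\cdot C_y$. Stability on $C_y$ shows that the odd integer $m$ is positive. If $z>0$, then $A|_{C_y}\to F|_{C_y}$ has a zero for some $y$, and stability gives $m\geqslant3$.

Write the class of $A$ as $A_0$ plus an integral combination of $E_c$ and $C_y$, with $A_0$ orthogonal to both. Then $D\equiv2A_0-mE_c+nC_y$. The canonical class is $K\equiv2E_c$, so $A_0\cdot K=0$ and $A_0^2$ is even. By the Hodge index theorem $A_0^2=-2t$ with $t\geqslant0$, and $t=0$ only if $A=A'\boxtimes A''$ for line bundles on the two factors. We get
\[
e=2z-\tfrac12D^2=2z+mn+4t.
\]
Since $D\cdot C_y<0$ and $(K-D)\cdot E_c<0$, neither $D$ nor $K-D$ is effective. So $\Hom(B\otimes I_Z,A)$ and $\Ext^2(B\otimes I_Z,A)$ vanish, and Riemann--Roch gives
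\[
\dim\Ext^1(B\otimes I_Z,A)=z-\tfrac12D\cdot(D-K)=z+mn+4t+n.
\]
There are $3$ parameters for $A$, which determines $B$, and $2z$ for $Z$. The extension class matters only up to a scalar. The total is
\[
3+2z+(z+mn+4t+n)-1=2e-\bigl(z+(m-1)n+4t-2\bigr).
\]
This is less than $2e$ unless $z=t=0$ and either $(m,n)=(3,1)$ or $m=1$.

The first possibility gives $e=3$. In the second, each $F|_{C_y}$ is a nonsplit extension of $\xi\otimes A'^{-1}$ by one fixed line bundle $A'$ of degree $0$. Such extensions are stable and form a $\BP^1$. The universal extension, of $(\xi\otimes A'^{-1})\boxtimes\CO$ by $A'\boxtimes\CO(1)$, has $c_2=1$ and $c_1^2=2$. So this $\BP^1$ maps to a line in $X$, and $f$ covers that line. Both possibilities are excluded.
\end{proof}

\subsection{Elementary modifications}
From now on the general fibre of $F$ is semistable. We remove the unstable fibres one at a time, and the next lemma shows that the process stops.

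\begin{lemma}\label{lem:nonneg}
Let $F'$ be a rank two bundle with semistable general fibre and determinant $M\boxtimes L$, where $M\in\Pic C$. Then $e(F')\geqslant0$. If $L=\CO_E$, then $R^1p_*(F'\otimes P)$ has length $e(F')/2$ for general $P\in\Pic^0E$.
\end{lemma}

\begin{proof}
Take $P$ general. Put $W'=P$ if $L=\CO_E$, and $W'=W^\vee\otimes P$ otherwise. The general fibre of $F'\otimes W'$ has no cohomology. So $p_*(F'\otimes W')=0$, and $R^1p_*(F'\otimes W')$ has finite length $-\chi(F'\otimes W')$. The class $c_1(F'\otimes W')$ is numerically a multiple of $E_c$, so by Riemann--Roch this length is $\rank(W')\,e(F')/2$.
\end{proof}

Suppose $F|_{E_c}$ is unstable, with destabilizing sequence $0\to A\to F|_{E_c}\to B\to0$. Put $n=\deg A-\deg B>0$, so that $n\equiv e\pmod2$, and let $F'=\ker(F\to B)$. Then $c_1(F')=c_1(F)-E_c$ and $c_2(F')=c_2(F)-\deg A$, whence
\[
e(F')=e(F)-n.
\]
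The new fibre sits in a sequence $0\to B\to F'|_{E_c}\to A\to0$, and $F=\ker(F'\to A)\otimes\CO(E_c)$. We say that $F$ is obtained from $F'$ by a \textit{step of weight $n$ at $c$}. For fixed $F'$ and $c$, these steps are parametrized by an open subset of a Quot scheme. Its tangent spaces $\Hom(B,A)$ have dimension $n$.

Repeat the construction with $F'$. By Lemma \ref{lem:nonneg} we reach a bundle $F_0$ all of whose fibres are semistable. So $F$ is obtained from $F_0$ by steps whose weights add up to $e-e(F_0)$. Let $\nu$ be the number of distinct points of $C$ at which they take place, and put $\alpha=\dim\Aut(F_0)-1$.

\begin{lemma}\label{lem:steps}
Fix $\nu$, and fix $F_0$ up to twisting by $\Pic C$. Then $F$ depends on at most
\[
\nu+e-e(F_0)-\alpha
\]
parameters.
\end{lemma}

\begin{proof}
Steps commute with twisting, and once they are chosen the condition $\det F=\xi\boxtimes L$ leaves finitely many twists. The points contribute $\nu$ parameters and the quotients at most $e-e(F_0)$. The group $\Aut(F_0)/\BC^*$ acts on sequences of steps without changing the isomorphism class of the result. An automorphism that fixes a sequence induces an automorphism of the simple bundle $F$, and so is a scalar. Hence the orbits have dimension $\alpha$.
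\end{proof}

\subsection{Odd degree}

\begin{prop}\label{prop:odd}
For odd $e$, the maps $f$ for which the general fibre of $F$ is semistable form a $2e$-small set.
\end{prop}

\begin{proof}
All fibres of $F_0$ are isomorphic to the simple bundle $W$. So $F_0=M\boxtimes W$ for some $M\in\Pic C$, and $e(F_0)=0$. By Lemma \ref{lem:steps}, the bundles with $\nu<e$ depend on fewer than $2e$ parameters.

Otherwise there are exactly $e$ steps, each of weight $1$, at distinct points $c_1,\dots,c_e$. Then $F$ is determined by
\begin{itemize}
\item the line bundle $M$, of degree $(1-e)/2$;
\item the reduced divisor $c_1+\dots+c_e\in|\xi\otimes M^{-2}|\cong\BP^{e-2}$;
\item for each $c_i$, a degree $0$ subbundle of $W$, that is, a point of $\Pic^0E$.
\end{itemize}
These data form a tower of smooth fibrations with irreducible fibres, hence an irreducible variety. Its dimension is $2+(e-2)+e=2e$.
\end{proof}

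\subsection{Even degree}
Now $e\geqslant6$ and all weights are even, so
\begin{equation}\label{eq:nu}
\nu\leqslant\tfrac12\bigl(e-e(F_0)\bigr).
\end{equation}
The fibre of $F_0$ over $c$ is an extension of $P_c^{-1}$ by $P_c$, for some $P_c\in\widehat E=\Pic^0E$.

We recall the spectral description of $F_0$. The Fourier--Mukai transform along $E$ is an equivalence between the derived categories of $C\times E$ and $C\times\widehat E$. It commutes with base change and with twisting by $\Pic C$ \cite[Section 1]{Muk87}. On a fibre it sends a line bundle of degree $0$ to a skyscraper sheaf. So, up to a shift, the transform of $F_0$ is a sheaf $\widehat F$, flat over $C$, whose fibre over $c$ has length two and support $\{P_c,P_c^{-1}\}$. This sheaf determines $F_0$, and the inversion formula gives $p_*\widehat F\cong F_0|_{C_o}$.

Let $\phi\colon C\to\widehat E/{\pm1}=\BP^1$ be the morphism $c\mapsto\{P_c,P_c^{-1}\}$, and let $k\geqslant 0$ be its degree. Then $\widehat F$ is a sheaf on the double cover
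\[
\Sigma=C\times_{\BP^1}\widehat E,\qquad p_*\CO_\Sigma=\CO_C\oplus\phi^*\CO(-2).
\]
For general $P$, the sheaf $\widehat F|_{C\times\{P\}}=R^1p_*(F_0\otimes P)$ has length $k$. So $e(F_0)=2k$ by Lemma \ref{lem:nonneg}.

\begin{prop}\label{prop:nonconstant}
The maps $f$ for which $\phi$ is not constant form a $2e$-small set.
\end{prop}

\begin{proof}
We have $k\geqslant2$, and $\Mor(C,\BP^1,k)$ is irreducible of dimension $2k-1$. Indeed, it is the $\mathrm{PGL}_2$-orbit of the hyperelliptic map if $k=2$, and it is open in a $\BP^{2k-3}$-bundle over $\Pic^kC$ if $k\geqslant3$.

Fix $\phi$. The summand $\phi^*\CO(-2)$ acts on the rank two bundle $p_*\widehat F$ by traceless endomorphisms, with determinant vanishing on the branch divisor of $\Sigma\to C$. Let $\Delta$ be the zero divisor of the action map $\phi^*\CO(-2)\to\mathcal End(p_*\widehat F)$. Then $2\Delta$ is contained in the branch divisor, so there are finitely many choices for $\Delta$. The action extends to the algebra $\CO_C\oplus\phi^*\CO(-2)(\Delta)$, which defines a partial normalization $\Sigma'$ of $\Sigma$. A local generator of its second summand acts by a $2\times2$ matrix that is nowhere scalar, and so locally has a cyclic vector. Hence $\widehat F$ is a line bundle on $\Sigma'$.

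The pull-back $\Pic C\to\Pic\Sigma'$ has finite kernel, as one sees by taking norms. So, up to twisting by $\Pic C$, the number of parameters for $\widehat F$ is at most
\[
h^1(\CO_{\Sigma'})-h^1(\CO_C)=h^1\bigl(\phi^*\CO(-2)(\Delta)\bigr)\leqslant h^1\bigl(\phi^*\CO(-2)\bigr)=2k+1.
\]
By Lemma \ref{lem:steps} and \eqref{eq:nu}, the number of parameters for $F$ is at most
\[
(2k-1)+(2k+1)+\tfrac32(e-2k)=2e-\tfrac12(e-2k).
\]
Discarding families of dimension less than $2e$, we may therefore assume that $e=2k$, so that $F=F_0$, and that $\phi$ lies in the dense open set of maps unramified over the four branch points of $\widehat E\to\BP^1$.

Then $\Sigma$ is a smooth ramified double cover of $C$, and $\widehat F$ is a line bundle on it satisfying
\[
\Nm(\widehat F)\otimes\phi^*\CO(-2)=\det p_*\widehat F=\xi.
\]
The norm map of a ramified double cover has connected kernel \cite[Section 3]{Mum74}. So the solutions form a translate of an abelian variety of dimension $2k+1$. The pairs $(\phi,\widehat F)$ thus form a smooth family with irreducible fibres over an irreducible base. This is an irreducible variety of dimension $4k=2e$.
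\end{proof}

\begin{prop}\label{prop:constant}
The bundles $F$ for which $\phi$ is constant depend on fewer than $2e$ parameters.
\end{prop}

\begin{proof}
Here $e(F_0)=0$, and a fixed $P\in\Pic^0E$ embeds in every fibre of $F_0$. So there is a nonzero map $M\boxtimes P\to F_0$ for some $M\in\Pic C$. After enlarging $M$, this map is nonzero on every fibre, and then it vanishes nowhere by semistability. Twisting by $\Pic C$, we obtain
\[
0\to M\boxtimes P\to F_0\to\CO_C\boxtimes P^{-1}\to0.
\]
We compute the extension group $H^1(M\boxtimes P^2)$ by the K\"unneth formula and apply Lemma \ref{lem:steps}.

\smallskip
\noindent\textbf{Case (a): $P^2\not\cong\CO_E$.} The extension splits. So $F_0$ depends on $3$ parameters and $\alpha\geqslant1$. By \eqref{eq:nu}, $F$ depends on at most $2+3e/2$ parameters.

\smallskip
\noindent\textbf{Case (b): $P^2\cong\CO_E$ and $H^0(M)\neq0$.} For a given $M$, the extension depends on $h^0(M)+h^1(M)-1$ parameters. Sections of $M$ give nilpotent endomorphisms of $F_0$, so $\alpha\geqslant h^0(M)$. The difference is at most $h^1(M)-1$. As $C$ has genus two and $M$ is effective, this number is $1$ for $M=\CO_C$ and at most $0$ otherwise. Since $M$ depends on at most $2$ parameters, $F$ again depends on at most $2+3e/2$.

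\smallskip
\noindent\textbf{Case (c): $P^2\cong\CO_E$ and $H^0(M)=0$.} The extension class comes from $C$, so $F_0=G\boxtimes P$ for a rank two bundle $G$ on $C$. Up to twisting, $G$ depends on at most $3$ parameters. This is standard if $G$ is stable. Otherwise a twist of $G$ is an extension of $\CO_C$ by a line bundle of nonnegative degree; this line bundle has $h^1\leqslant2$, which gives at most $2+1$ parameters.

The first step at any point uses a quotient of $P\oplus P$ of positive degree. Its twist by $P^{-1}$ is globally generated, so it has degree at least $2$, and the step has weight at least $4$. Hence $\nu\leqslant e/4$, and $F$ depends on at most $3+5e/4$ parameters.

\smallskip
Both $2+3e/2$ and $3+5e/4$ are less than $2e$, because $e>4$.
\end{proof}

Propositions \ref{prop:unstable}, \ref{prop:odd}, \ref{prop:nonconstant} and \ref{prop:constant} cover all cases and prove Theorem \ref{thm:key} for $H^3=4$.

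\section{Low degree curves}\label{sec:low}

\begin{prop}\label{prop:four}
Consider the degree $4$ stable maps from smooth genus one curves to $X$ that do not cover a line.
\begin{enumerate}[\upshape(i)]
\item Those that are not birational onto their images are the double covers of conics. They form an irreducible family of dimension $8$.
\item If $H^3=5$, there are no others.
\item If $H^3=4$, the others form an irreducible family of dimension $8$ whose general member is free.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Corollary \ref{cor:rational} with $b=2$ and Proposition \ref{prop:lines}(i).

For (ii), a minimal lift $g$ has $a=2$ by Lemma \ref{lem:lift}. So $\beta\circ g$ is a double cover of a line in $\BP(V)$. Since $S$ contains no line, $g$ factors through this double cover, and therefore so does $f$.

For (iii), the image $\Gamma$ is not a plane quartic, because $X$ is cut out by quadrics and contains no plane. So the map is given by a complete linear system of degree $4$, and $\Gamma$ is an elliptic normal curve in a $3$-plane $\Pi$. Its ideal in $\Pi$ is generated by a pencil of quadrics. By \eqref{eq:3plane}, the two equations of $X$ span this pencil, so $\Gamma=X\cap\Pi$. Conversely, a general $3$-plane cuts out such a curve. The family is therefore parametrized by a dense open subset of $\Gr(4,6)$.

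It remains to check freeness. The normal bundle of $\Gamma$ is $N=\CO_\Gamma(1)^{\oplus2}$. A Lefschetz pencil on a smooth hyperplane section of $X$ has nodal members, so the $j$-invariant of $\Gamma$ is not constant. Hence for general $\Gamma$ the Kodaira--Spencer map $\kappa\colon H^0(N)\to H^1(T_\Gamma)$ is onto, and $H^1(T_X|_\Gamma)=0$. For distinct points $x,y$ we have $H^0(N)=H^0(N(-x))+H^0(N(-y))$. So $\kappa$ is nonzero on $H^0(N(-x))$ for general $x$. Then $\ker\kappa$ generates $N$ at $x$, and $T_X|_\Gamma$ is generated by global sections at $x$.
\end{proof}

\section{Free components}\label{sec:free}

\subsection{The general member}

\begin{prop}\label{prop:main}
For every $E$ and $e\geqslant5$, the scheme $\Mor^\circ(E,X,e)$ is irreducible of dimension $2e$. Its general member is free and birational onto its image.
\end{prop}

\begin{proof}
The maps with $H^1(f^*T_X(-o))=0$ are free, and by Lemma \ref{lem:free} they form a nonempty open set. This set has dimension $2e$, so by Proposition \ref{prop:lines} it contains no cover of a line. Thus $\Mor^\circ(E,X,e)$ is nonempty. All its components have dimension at least $2e$, so it is irreducible of dimension $2e$ by Theorem \ref{thm:key}.

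Suppose a free $f$ factors as $f'\circ\rho$, where $\rho\colon E\to\Gamma$ is a map of degree $r\geqslant2$ to a smooth curve and $f'$ has degree $b=e/r\geqslant2$. Then $f'^*T_X$ is a direct summand of $\rho_*f^*T_X$, so $H^1(f'^*T_X)=0$. If $\Gamma$ has genus one, it is one of finitely many quotients of $E$, and $f$ depends on $2b$ parameters. If $\Gamma=\BP^1$, then $f$ depends on $2r+(2b+3)-3=2(r+b)$ parameters. Both numbers are less than $2rb=2e$, since $rb\geqslant5$.
\end{proof}

\begin{lemma}\label{lem:nodal}
In $\overline M_{1,0}(X,e)$, the maps with irreducible singular domain that do not cover a line form a set of dimension at most $2e-1$.
\end{lemma}

\begin{proof}
Such a map is given by a map $\BP^1\to X$ and two distinct points with the same image. The map from $\BP^1$ is an $r$-fold cover of a rational curve of degree $b=e/r\geqslant2$, and we apply Corollary \ref{cor:rational}. If $r=1$, it is not an embedding, so it depends on at most $2e-1$ parameters, and there are finitely many choices for the two points. If $r\geqslant2$, then the curve, the cover and the pair of points depend on at most $2b+(2r-2)+1\leqslant2e-1$ parameters.
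\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:Mor}]
By Proposition \ref{prop:lines}, the covers of lines form an irreducible closed set of dimension $2e+2$. By Proposition \ref{prop:main}, its complement is irreducible of dimension $2e$ and has the stated general member. Neither set lies in the closure of the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kon}]
Let $M^\circ\subset\overline M_{1,0}(X,e)$ be the open set of maps with smooth domain that do not cover a line. Every component of $\overline M_{1,0}(X,e)$ has dimension at least $2e$. So by Lemma \ref{lem:nodal} and Proposition \ref{prop:lines},
\[
\widetilde M_{1,0}(X,e)=\overline{M^\circ}\cup N_e,
\]
where $N_e$ is the closure of the set of covers of lines with irreducible domain. The set $N_e$ is irreducible of dimension $2e+2$ and is disjoint from $M^\circ$.

Let $e\geqslant5$. The fibres of the $j$-invariant $M^\circ\to\BA^1$ are the quotients of $\Mor^\circ(E,X,e)$ by the automorphisms of the curve $E$. By Proposition \ref{prop:main} they are all irreducible of dimension $2e-1$. So $M^\circ$ is $2e$-small by Lemma \ref{lem:small}(i), and hence irreducible of dimension $2e$. Free birational maps are dense in every fibre, so the general member of $R_e=\overline{M^\circ}$ is free and birational onto its image.

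For $e=4$, Proposition \ref{prop:four} shows that $\overline{M^\circ}$ has the two components $R_4$ and $Q_4$ if $H^3=4$, and the single component $Q_4$ if $H^3=5$.

In all cases $\dim M^\circ=2e<\dim N_e$, so $N_e$ is the one further component.
\end{proof}

\begin{thebibliography}{FMW99}

\bibitem[Ati57]{Ati57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bri98]{Bri98} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. \textbf{498} (1998), 115--133.

\bibitem[Bru87]{Bru87} A. Brugui\`eres, \emph{The scheme of morphisms from an elliptic curve to a Grassmannian}, Compositio Math. \textbf{63} (1987), 15--40.

\bibitem[Cas04]{Cas04} A.-M. Castravet, \emph{Rational families of vector bundles on curves}, Internat. J. Math. \textbf{15} (2004), 13--45.

\bibitem[FO26]{FO26} E. Feng and F. Okamura, \emph{Moduli space of genus one curves on quartic and quintic del Pezzo threefolds}, arXiv:2606.00876 (2026).

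\bibitem[Fri95]{Fri95} R. Friedman, \emph{Vector bundles and $SO(3)$-invariants for elliptic surfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 29--139.

\bibitem[FMW99]{FMW99} R. Friedman, J. W. Morgan and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999), 279--401.

\bibitem[IP99]{IP99} V. A. Iskovskikh and Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KLO07]{KLO07} B. Kim, Y. Lee and K. Oh, \emph{Rational curves on blowing-ups of projective spaces}, Michigan Math. J. \textbf{55} (2007), 335--345.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[KPS18]{KPS18} A. Kuznetsov, Yu. Prokhorov and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

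\bibitem[LT19]{LT19} B. Lehmann and S. Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

\bibitem[Muk87]{Muk87} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, in Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 515--550.

\bibitem[Mum74]{Mum74} D. Mumford, \emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[MOS14]{MOS14} R. Mu\~noz, G. Occhetta and L. E. Sol\'a Conde, \emph{A classification theorem on Fano bundles}, Ann. Inst. Fourier \textbf{64} (2014), 341--373. Numbering as in arXiv:1204.4793.

\bibitem[NR69]{NR69} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{89} (1969), 14--51.

\bibitem[New68]{New68} P. E. Newstead, \emph{Stable bundles of rank 2 and odd degree over a curve of genus 2}, Topology \textbf{7} (1968), 205--215.

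\bibitem[Sun11]{Sun11} X. Sun, \emph{Elliptic curves in moduli space of stable bundles}, Pure Appl. Math. Q. \textbf{7} (2011), 1761--1783; arXiv:1011.4482.

\end{thebibliography}

\end{document}
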